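# Exact programming of multiphoton interference in opaque scattering media with two phases per matrix element

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a quantum circuit can be programmed without error by one phase-only modulator in front of a random scattering medium. Each photon illuminates $N$ modulator segments and is distributed over $K$ outputs. We prove a sharp threshold at $\kappa=K/N=1/2$. Below it, a typical large medium realizes every circuit exactly, unitary or not, up to a uniform loss. Above it, almost no circuit can be realized. For a prescribed circuit, the best efficiency per photon, relative to ideal single-spot focusing, is $\pi/4-\kappa$ up to a correction exponentially small in $1/\kappa$. It falls to zero discontinuously at the threshold. A polynomial-time procedure finds phase patterns that attain our lower bound. We also obtain the trade-off between efficiency and crosstalk.

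---

An opaque medium mixes the light that enters it over a very large number of channels. The mixing is linear and is described by a random transmission matrix [1]. A spatial light modulator (SLM) can exploit it to focus light behind the medium, and phase control alone reaches a fraction $\pi/4$ of the ideal focal intensity [2]. When several photons are shaped separately, the SLM and the medium form a programmable interferometer. Its use for tasks such as boson sampling [3] depends on how many outputs can be controlled, how accurately, and at what loss.

Wolterink *et al.* programmed a $2\times2$ circuit with about $10^3$ segments per photon, and tuned two-photon interference from bunching to antibunching [4]. Larger circuits followed in multimode fibers [5,6], with a programming error estimated to scale as $\sqrt{K/N}$ [5]. Goel *et al.* realized gates in up to seven dimensions with two phase planes. They studied scalability numerically and listed a proof of universality as open [7].

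The same mathematical problem arises for radio arrays. There, the error is known to vanish as $N\to\infty$ at fixed $K$ [8], and simulations indicate a threshold near two phases per complex constraint [9]. Wang *et al.* gave necessary and sufficient conditions that agree in order of magnitude [10]. The optimal error has been calculated with the nonrigorous replica method [11]. To our knowledge, neither the threshold nor the attainability of the predicted efficiency has been proved.

Here we prove the threshold, and we determine the optimal efficiency to within an explicit gap. The results apply to the single-plane arrangement of Ref. [4], for arbitrary circuits and many photons.

We consider $P$ photons, each illuminating its own $N$ segments uniformly. The transmission from the segments of one photon to the $K$ outputs is $\sqrt{\tau/N}\,G$. The entries of $G$ are independent standard complex Gaussians, with $\mathbb E|G_{kj}|^2=1$. Thus $\tau$ is the mean transmission into one output under ideal amplitude and phase control. We assume that $G$ has been measured. A phase pattern $x$ sets that photon's column of the circuit matrix $T$ to $\sqrt\tau\,y$, where

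$$
y=Gx/N,\qquad |x_1|=\dots=|x_N|=1. \tag{1}
$$

We call such a $y$ *attainable*. For a desired unit column $v$, the *efficiency* is $\eta=|v^\dagger y|^2$, and the *crosstalk* is the norm of the part of $y$ orthogonal to $v$. Programming is exact when the crosstalk is zero. The overall phase of $y$ is freely adjustable. Limits of random quantities are taken in probability as $N\to\infty$.

**Our first result is the threshold.** If $N\le 2K-2$, then with probability one no nonzero multiple of a prescribed $v$ is attainable. Conversely, for each $\kappa<1/2$ there are constants $r,c>0$ such that, for large $N$ and $K\le\kappa N$,

$$
\mathrm{Prob}\big[\text{every } y \text{ with } \|y\|\le r \text{ is attainable}\big]\ge1-e^{-cN}. \tag{2}
$$

**Our second result is the efficiency.** Let $K/N\to\kappa<1/2$. The largest efficiency at which a prescribed $v$ can be programmed exactly obeys

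$$
\eta_-(\kappa)-o(1)\le\eta_{\max}\le\frac\pi4-\kappa+o(1). \tag{3}
$$

Here $\eta_-=\max\{\pi/4-\kappa-\Delta,\ \eta_0\}$, the constant $\eta_0>0$ is independent of $\kappa$, and

$$
\Delta=\Big(\frac\pi4-\frac12\Big)\frac{g}{g+\frac12-\kappa},\qquad g=\kappa\,e^{-\pi/(2\kappa)}. \tag{4}
$$

For fixed $\eta<\eta_-$, all efficiencies up to $\eta$ are attainable with probability at least $1-e^{-cN}$, where $c>0$ depends on $\kappa$ and $\eta$. The two bounds are close over most of the range:

| $\kappa$ | lower bound | upper bound | gap $\Delta$ |
|---|---|---|---|
| 0.1 | 0.6853 | 0.6854 | $1.1\times10^{-8}$ |
| 0.25 | 0.5348 | 0.5354 | $5.3\times10^{-4}$ |
| 1/3 | 0.447 | 0.453 | $5.0\times10^{-3}$ |
| 0.4 | 0.364 | 0.386 | $2.1\times10^{-2}$ |

Since $\eta_0>0$, the efficiency jumps at $\kappa=1/2$.

**Our third result is the trade-off.** Let $\kappa>0$ be arbitrary, and allow crosstalk up to $\epsilon$, with $0<\epsilon<\sqrt\kappa$. Then Eq. (3) holds with $\kappa$ replaced by

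$$
\kappa_\epsilon=(\sqrt\kappa-\epsilon)^2, \tag{5}
$$

provided that $\kappa_\epsilon<1/2$.

The impossibility statement is a dimension count. Patterns modulo a global phase form a manifold of dimension $N-1$, whereas output directions form one of dimension $2K-2$. For $N\le2K-2$, the smooth map from patterns with $Gx\ne0$ to directions has an image of measure zero. By unitary invariance of $G$, a prescribed direction lies in that image with probability zero.

The upper bounds are what a formal application of Gordon's inequality [12] suggests, an approach taken in Ref. [10]. That inequality concerns real matrices, and its covariance condition fails for complex ones. We prove the required complex version in the Supplemental Material.

To obtain the lower bounds, we build the pattern in many small computational steps. Each step cancels part of the present error and creates some new speckle. The idea of building a solution from martingale increments comes from spin-glass optimization [13], and has also been developed for perceptron problems [14].

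A *schedule* is a bounded complex martingale $X_t=F_t(z_1,\dots,z_t)$, driven by independent standard complex Gaussians, with $X_0=0$ and $|X_n|=1$. Its length $n$ does not depend on $N$. Define

$$
b_t=\mathbb E\big[z_t^*(X_t-X_{t-1})\big],\qquad c_t^2=\mathbb E|X_t-X_{t-1}|^2 .
$$

We require $b_t>0$, and note that $\sum_tc_t^2=1$. Let $K/N\to\kappa>0$, and let the target $y$ be independent of $G$, with $\|y\|^2\to\eta$. Fix $\theta\in(0,1]$, the fraction of the speckle amplitude to be canceled. Starting from $D_0=\eta$, set

$$
m_t=\min\{b_t,\sqrt{D_{t-1}}\},\qquad D_t=D_{t-1}-m_t^2+\theta^2\kappa c_t^2. \tag{6}
$$

The procedure starts from $x^0=0$ and the residual $r_0=y$. It generates output directions $u_t$ and increments $d_t=x^t-x^{t-1}$. Their spans up to step $t$ are $U_t$ and $V_t$, and $\Pi$ denotes orthogonal projection. Step $t$ has three parts.

1. Choose, by any fixed rule, a unit vector $u_t\perp U_{t-1}$ with $u_t^\dagger r_{t-1}=\min\{m_t,\|r_{t-1}\|\}$. This is possible because $r_{t-1}\perp U_{t-1}$ and $K>n$.

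2. Draw independent standard Gaussian vectors $\xi_t,\xi_t'$. With $\chi_t=m_t/b_t$, form
$$
\zeta_t=\Pi_{V_{t-1}}^\perp G^\dagger u_t+\Pi_{V_{t-1}}\xi_t,\qquad z_t=\chi_t\zeta_t+\sqrt{1-\chi_t^2}\,\xi_t'.
$$

3. Set $x^t=F_t(z_1,\dots,z_t)$ segment by segment. Then put
$$
f_t=\Pi_{U_t}^\perp Gd_t/N,\qquad r_t=\Pi_{U_t}^\perp r_{t-1}-\theta f_t .
$$

The final vector $x^n$ is a pure phase pattern. We claim that

$$
Gx^n/N=y-r_n+(1-\theta)f+o(1), \tag{7}
$$

where $f=\sum_tf_t$, and that $\|r_n\|^2\to D_n$, $\|f\|^2\to\kappa$ and $y^\dagger f\to0$.

The proof uses Gaussian conditioning [15]. Suppose that $G$ has been probed through products $G^\dagger u$ and $Gd$, with each probe chosen from earlier answers and independent randomness. Let $U$ and $V$ be the spans of the probes. Given this history, $\Pi_U^\perp G\Pi_V^\perp$ is distributed as $\Pi_U^\perp G'\Pi_V^\perp$, with $G'$ an independent copy of $G$.

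It follows that each $\zeta_t$ is a standard Gaussian vector independent of the past. The segments therefore carry independent copies of the schedule. The law of large numbers and the martingale property give, for $s\le t$,

$$
d_s^\dagger d_t/N\to\delta_{st}c_t^2,\qquad \zeta_s^\dagger d_t/N\to\delta_{st}\chi_tb_t=\delta_{st}m_t .
$$

Since $c_s\ge b_s>0$, the first limit implies $\|\Pi_{V_{t-1}}d_t\|=o(\sqrt N)$. The vector $G^\dagger u_s-\zeta_s$ lies in $V_{s-1}$ and has norm $O(\sqrt N)$. Hence $u_s^\dagger Gd_t/N\to\delta_{st}m_t$, so that

$$
Gd_t/N=m_tu_t+f_t+o(1).
$$

By conditioning again, $f_t$ is, up to $o(1)$, an isotropic Gaussian vector in $U_t^\perp$ whose squared norm tends to $\kappa c_t^2$. It is thus asymptotically orthogonal to $y$, to $r_{t-1}$ and to the earlier $f_s$. Induction gives $\|r_t\|^2\to D_t$ and $r_t=r_{t-1}-m_tu_t-\theta f_t+o(1)$. Summing over $t$ proves Eq. (7).

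We now design schedules that make $D_n$ arbitrarily small. We take $\theta=1$; for other values, replace $\kappa$ by $\theta^2\kappa$. Define the *surplus* after step $t$ as $S_t=\sum_{s>t}(b_s^2-\kappa c_s^2)$. Iterating Eq. (6) gives

$$
D_n=\max\Big\{\eta-S_0,\ \max_{1\le t\le n}\big(\kappa c_t^2-S_t\big)\Big\}. \tag{8}
$$

It therefore suffices to have small steps, $S_0\ge\eta$, and all $S_t\ge0$ up to an arbitrarily small error.

Our schedules are made of *stages*. Write $\mathrm{ph}(w)=w/|w|$, and define

$$
\mu=\mathbb E\,\mathrm{ph}(\lambda+z),\qquad b=\mathbb E\big[z^*\mathrm{ph}(\lambda+z)\big]=\mathbb E\frac1{2|\lambda+z|}>0 .
$$

A stage with parameter $\lambda>0$ starts from a value $X$ of deterministic modulus $\mu\rho$. It ends at $\rho\,\mathrm{ph}(\lambda\,\mathrm{ph}X+B_1)$, whose conditional mean is $X$. Here $B$ is a new complex Brownian motion with $\mathbb E|B_s|^2=s$. The *opening stage* has $\lambda=0$ and leads from $0$ to $\rho\,\mathrm{ph}B_1$.

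We divide each stage into $J$ steps. The $z_t$ are the normalized Brownian increments, and the $X_t$ are the conditional means of the endpoint. Each step has $b_t^2=\rho^2b^2/J$. The part of a stage after time $s$ therefore contributes $\rho^2\sigma(s)$ to the surplus, where

$$
\sigma(s)=b^2(1-s)-\kappa[1-q(s)],\qquad
q(s)=\mathbb E\big|\mathbb E[\mathrm{ph}(\lambda+B_1)\,|\,B_s]\big|^2=\sum_{k\ge0}w_ks^k .
$$

Here $w_k$ is the squared norm of the degree-$k$ Hermite component of $\mathrm{ph}(\lambda+z)$, so $w_0=\mu^2$ and $\sum_kw_k=1$. Since $q$ is continuous on $[0,1]$, all $c_t$ become small as $J$ grows.

For the opening stage, $b^2=\pi/4$. The function $q(s)$ is the correlation between the phases of two complex Gaussians with correlation $s$, which is [16]

$$
q(s)=\frac\pi4\sum_{k\ge0}\binom{2k}{k}^2\frac{s^{2k+1}}{16^k(k+1)} .
$$

Because $\binom{2k}{k}^2\le16^k/(\pi k)$, the coefficient of $s^{2k}$ in $q'$ is at most $1/(2k)$ for $k\ge1$. For $k=1$ it is $3\pi/32<3/10$. Thus

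$$
q'(s)\le\frac\pi4-\frac{s^2}5-\frac12\ln(1-s^2).
$$

For $s\ge0.9$ this is at most $\frac12\ln[2/(1-s)]$. For $s\le0.9$, monotonicity gives $q'\le\frac12\ln20<\pi/2$, so $\kappa q'<\pi/4$. Consequently,

$$
-\sigma(s)=\int_s^1\Big(\kappa q'-\frac\pi4\Big)\le\int_0^\infty\Big[\frac\kappa2\ln\frac2u-\frac\pi4\Big]_+du=g. \tag{9}
$$

The opening stage has the optimal total $\sigma(0)=\pi/4-\kappa$, but it ends with a small deficit that later stages must cover.

For large $\lambda$, we expand $\mathrm{ph}(\lambda+z)=(1+z/\lambda)^{1/2}(1+z^*/\lambda)^{-1/2}$. The region $|z|>\lambda/2$ has exponentially small weight. We find

$$
\mu=1-\frac1{4\lambda^2}-\frac3{32\lambda^4}+O(\lambda^{-5}),\qquad b=\frac1{2\lambda}+\frac1{8\lambda^3}+O(\lambda^{-4}).
$$

Hence $b^2-\frac12(1-\mu^2)=\lambda^{-4}/16+O(\lambda^{-5})$. The first-order expansion also gives $\sum_{k\ge2}w_k=O(\lambda^{-4})$, and by definition $\sigma(s)\ge(1-s)\sigma(0)-\kappa\sum_{k\ge2}w_k$. There are therefore absolute constants $\Lambda,C>0$ such that, for $\lambda\ge\Lambda$ and $\kappa\le1/2$,

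$$
\sigma(0)\ge\Big(\frac12-\kappa\Big)(1-\mu^2)+\frac{1}{17\lambda^{4}},\qquad \sigma(s)\ge-\frac C{\lambda^{4}}. \tag{10}
$$

To obtain Eq. (4), follow the opening stage by stages with one large $\lambda$. Choose their number so that they raise the squared modulus from $1-\delta$ to $1$. Up to errors that vanish as $\lambda\to\infty$, they have $S_t\ge0$ throughout and supply a surplus of at least $(\frac12-\kappa)\delta$. This covers the deficit $(1-\delta)g$ when $\delta=g/(g+\frac12-\kappa)$. The total surplus is then at least

$$
(1-\delta)\Big(\frac\pi4-\kappa\Big)+\delta\Big(\frac12-\kappa\Big)=\frac\pi4-\kappa-\Delta .
$$

To obtain $\eta_0$, use stages $k=0,1,\dots$ with $\lambda_k^{-4}=\Lambda^{-4}\gamma^k$, where $\gamma/(1-\gamma)=17C$. Since $\sum_k\lambda_k^{-2}<\infty$, their final moduli can be normalized so that $\rho_k\uparrow1$, with $\rho_0>0$. By Eq. (10), the surplus after stage $k$ is at least $C\rho_k^2\lambda_k^{-4}$. This covers any deficit within stage $k$.

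Put $\eta_0=C\rho_0^2\Lambda^{-4}$. Before stage 0, insert so many stages with $\lambda=\Lambda$ that the opening stage ends at a modulus $\rho$ with $g\rho^2\le\eta_0$. Each of these earlier stages has a positive total and a deficit of at most $\eta_0$. Thus all $S_t\ge0$ and $S_0\ge\eta_0$. Stopping after a late stage $k$ and dividing by $\rho_k$ gives a finite schedule, with arbitrarily small changes in the $S_t$.

We have shown that $D_n$ can be made arbitrarily small whenever $\theta^2\kappa<1/2$ and $\eta<\eta_-(\theta^2\kappa)$. Taking $\theta$ slightly above $1-\epsilon/\sqrt\kappa$ in Eq. (7) proves the lower bound of the trade-off. For $\theta=1$, the remaining error is removed by a Newton iteration on the phases, each step of which is a linear program. The Supplemental Material proves its convergence and the exponential probability bounds. This completes Eqs. (2) and (3).

The Gaussian assumption can be relaxed. Let the $K\times N$ transmission block $M$ have full rank, with a distribution invariant under unitary mixing of its inputs. This isotropy assumption [1] allows for flux conservation and mesoscopic correlations. Then $M=(MM^\dagger)^{1/2}W$, where $W$ has uniformly random orthonormal rows and is independent of $MM^\dagger$. Exact programming means that $Wx$ is parallel to $(MM^\dagger)^{-1/2}v$.

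The delivered power, divided by the best exact value for an unrestricted unit-norm input, is $\|Wx\|^2/N$. By unitary invariance of $W$, its maximum has the same distribution in every such ensemble. In the Gaussian ensemble the unrestricted efficiency is $[Nv^\dagger(GG^\dagger)^{-1}v]^{-1}\to1-\kappa$. Hence every isotropic medium has the same threshold, and its relative efficiency obeys Eq. (3) divided by $1-\kappa$.

We now return to multiphoton interference. Let $L$ be any prescribed $K\times P$ matrix whose columns have norm at most one, and let $\eta<\eta_-$. With probability at least $1-Pe^{-cN}$, the medium realizes $T=\sqrt{\tau\eta}\,L$. For indistinguishable photons, the probability of output occupations $\mathbf n$ with $\sum_kn_k=P$ is then

$$
\mathrm{Prob}(\mathbf n)=(\tau\eta)^P\,\frac{|\mathrm{per}\,L_{\mathbf n}|^2}{\prod_kn_k!}, \tag{11}
$$

where $L_{\mathbf n}$ contains row $k$ of $L$ repeated $n_k$ times [3]. The postselected state is exactly the ideal one, and $2+o(1)$ phases per element of $L$ are necessary and sufficient. For the $2\times2$ circuit of Ref. [4] with phase $\alpha$, the optimal coincidence probability at large $N$ is $(\pi^2\tau^2/32)(1+\cos\alpha)$.

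For comparison, ordinary phase conjugation, $x=\mathrm{ph}(G^\dagger v)$, gives efficiency $\pi/4$ together with isotropic speckle of power $\kappa$. For fixed $P$, independent blocks and orthonormal columns of $L$, its postselected state fidelity is

$$
\frac{|\mathrm{per}(L^\dagger T)|^2}{\mathrm{per}(T^\dagger T)}\to\Big(1+\frac{4\kappa}{\pi}\Big)^{-P}.
$$

At $\kappa=0.2$ and $P=20$ this is about $0.01$. Exact programming gives fidelity one, while the efficiency per photon falls from $0.785$ to $0.585$.

These results are theoretical and asymptotic, and we have not evaluated the constants $r$, $c$ and $\eta_0$. They assume a known transmission matrix and continuous phases. They do not remove the loss $\tau$. The precise optimum within the interval (3) remains open, and that interval widens near $\kappa=1/2$.

In summary, one phase mask and a random medium form an exact, universal linear network once each photon has slightly more than two segments per output. The cost of exactness is a reduction of the focusing efficiency from $\pi/4$ to $\pi/4-K/N$, up to the gap in Eq. (4). The programmable interference of Ref. [4] thereby extends, with no programming error, to arbitrary circuits whose number of outputs grows in proportion to the number of segments.

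## Supplemental Material

We use the standard Gaussian concentration and Poincaré inequalities [17]. We also use that $\|G\|\le\sqrt N+\sqrt K+o(\sqrt N)$, with Gaussian tails. In particular, for $K\le N/2$ we have $\|G\|\le2\sqrt N$ except with exponentially small probability. Products of two vectors are taken entrywise.

**Newton iteration.** Suppose that $\|G\|\le2\sqrt N$ and that a phase pattern $x$ satisfies

$$
\big\|\mathrm{Im}(x^*\,G^\dagger u)\big\|_1\ge aN\|u\|\quad\text{for all }u\in\mathbb C^K. \tag{S1}
$$

We show that every $y$ with $e=\|y-Gx/N\|<a^2/4$ is attainable.

The left side of (S1), divided by $N$, is the support function of the convex set $\{G(ix\varphi)/N:\varphi\in[-1,1]^N\}$. This set therefore contains the ball of radius $a$. So there is a real $\varphi$ with $\|\varphi\|_\infty\le e/a$ and $G(ix\varphi)/N=y-Gx/N$.

Replace $x$ by $x\exp(i\varphi)$. Since $|\exp(i\varphi)-1-i\varphi|\le\varphi^2/2$, the new error is at most $e'=(e/a)^2$. Since $|\exp(i\varphi)-1|\le|\varphi|$, (S1) still holds with $a'=a-2e/a$. These bounds satisfy $a'^2-4e'=a^2-4e>0$, with $a'>0$.

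Under iteration, $a$ thus decreases to a positive limit. The phase changes are summable, because each is at most $(a-a')/2$. The error tends to zero quadratically, and the limiting pattern solves Eq. (1).

**A spreading estimate.** The following is a variant of Kashin's theorem [18]. Let $\Gamma$ be a real $m\times k$ matrix with independent centered Gaussian entries of variance $1/2$, where $k\le(1-\gamma)m$. Let $E\subset\mathbb R^m$ be an independent subspace of bounded dimension $d$. There is an $a>0$, depending only on $\gamma$, such that with probability tending to one

$$
\min_{w\in E}\|\Gamma u-w\|_1\ge am\|u\|\quad\text{for all }u\in\mathbb R^k. \tag{S2}
$$

To prove this, fix a unit vector $u$. The minimum is a linear program. Some minimizer agrees with $\Gamma u$ on $d$ coordinates that determine an element of $E$, and there are at most $m^d$ choices of these coordinates. Condition on their values. The other coordinates have joint density at most one. For large $m$, the probability that the minimum is below $2am$ is therefore at most

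$$
m^d\,\frac{(4am)^{m-d}}{(m-d)!}\le m^d(12a)^{m-d}.
$$

Take an $a/2$-net of the unit sphere with at most $(5/a)^k$ points. The union bound tends to zero if $60a^\gamma<1$. The bound $\|\Gamma\|\le2\sqrt m$ then extends the estimate from the net to (S2).

**Exact programming.** We need (S1) with a constant that does not depend on the schedule. Let $K/N\to\kappa\in(0,1/2)$ and $\|y\|^2=\eta<\eta_-(\kappa)$. Reserve $N_2=\lceil\nu N\rceil$ segments and set them to $1$. Write $G=[G_1,G_2]$ and $N_1=N-N_2$. Run the procedure with $\theta=1$ on $G_1$, with target

$$
y'=(Ny-G_2\mathbf 1)/N_1,\qquad \|y'\|^2\to\frac{\eta+\kappa\nu}{(1-\nu)^2}.
$$

Fix $\nu>0$ so small that $\kappa'=\kappa/(1-\nu)<1/2$ and this limit is below $\eta_-(\kappa')$. The error can then be made arbitrarily small by the choice of schedule.

Split $u=u_\parallel+u_\perp$ with respect to $U_n$. By Gaussian conditioning, $G_1^\dagger u$ equals $G_1'^\dagger u_\perp$ plus an element of $G_1^\dagger U_n+V_n$, where $G_1'$ is standard Gaussian and independent of the history. That subspace is determined by the history and has complex dimension at most $2n$. The map $u\mapsto\mathrm{Im}(x^*G_1'^\dagger u)$ is a real Gaussian $N_1\times2K$ matrix. Because $2\kappa'<1$, (S2) shows that the first $N_1$ segments contribute at least $a_1N\|u_\perp\|$ to (S1).

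The procedure uses $G_2$ only through $G_2\mathbf 1$. Hence $G_2^\dagger u_\parallel$ equals $G_2'^\dagger u_\parallel$ plus a multiple of $\mathbf 1$, with $G_2'$ standard Gaussian and independent of the history. Apply (S2) on $U_n$, with $\gamma=1/2$ and $d=1$. The reserved segments contribute at least $(a_2\|u_\parallel\|-2\|u_\perp\|)_+N$.

The two contributions add up to at least $aN\|u\|$, where $a\in(0,2]$ depends only on $\kappa$ and $\nu$. We now choose the schedule so that the limiting error is below $a^2/32$. The Newton iteration then succeeds with probability tending to one.

To strengthen the probability, consider the set of matrices that admit a pattern satisfying (S1) with error at most $a^2/32$. For large $N$ it has probability at least $1/2$. By Gaussian concentration, with probability at least $1-e^{-cN}$, the matrix $G$ lies within Frobenius distance $a^2\sqrt N/32$ of this set and has norm at most $2\sqrt N$.

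The corresponding pattern has error at most $a^2/16$ for $G$, and satisfies (S1) with constant $15a/16$. Since $\frac1{16}+\frac18<\frac14(\frac{15}{16})^2$, the whole ball of radius $a^2/8$ around $y$ is attainable.

Taking $y=0$ proves Eq. (2). Covering the segment from $0$ to $\sqrt\eta\,v$ by finitely many such balls proves the lower bound in Eq. (3), with its probability estimate. Smaller $K$, including fixed $K$, is handled by appending independent Gaussian rows to $G$.

**Upper bound.** Let $\mathcal D(y)=\min_x\|Gx/N-y\|$, with the minimum over phase patterns. For $K/N\to\kappa\ge0$ and fixed $\|y\|$, we prove

$$
\mathcal D(y)\ge\sqrt{\kappa+\|y\|^2}-\frac{\sqrt\pi}2-o(1). \tag{S3}
$$

This implies both upper bounds. Indeed, $\mathcal D$ is Lipschitz in $y$, so (S3) holds uniformly for bounded multiples of $v$. Suppose that a pattern has efficiency $\eta$ and crosstalk at most $(1-\theta)\sqrt\kappa$. For $y=\sqrt\eta\,v/\theta$ it gives $\mathcal D(y)\le(1-\theta)\sqrt{\kappa+\|y\|^2}$. Then (S3) yields $\eta+\theta^2\kappa\le\pi/4+o(1)$.

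To prove (S3), take independent standard Gaussian vectors $\tilde h\in\mathbb C^K$ and $h\in\mathbb C^N$. For $0\le t\le1$, define

$$
w(x)=\sqrt{t/N}\,Gx+\sqrt{1-t}\,\tilde h-\sqrt N\,y,
$$

$$
H_t(x)=\sqrt{N(1+\|w(x)\|^2)}+\sqrt{1-t}\,\mathrm{Re}\,h^\dagger x,\qquad
\mathcal F(t)=-\frac1{\beta N}\mathbb E\ln\int e^{-\beta H_t(x)}dx .
$$

Here $dx$ is the uniform probability measure on patterns. We write $\langle\cdot\rangle$ for averages over independent samples $x,x'$ with weight $e^{-\beta H_t}$.

At $t=0$,

$$
\mathcal F(0)\ge\mathbb E\min H_0/N=\sqrt{\kappa+\|y\|^2}-\sqrt\pi/2+o(1).
$$

At $t=1$, restricting each phase to within $\delta$ of a minimizer gives

$$
\mathcal F(1)\le\mathbb E\mathcal D+O(\delta)+\beta^{-1}\ln(\pi/\delta)+o(1).
$$

Moreover, $\mathcal D$ concentrates, being $N^{-1/2}$-Lipschitz in $G$. It thus suffices to show $\mathcal F(1)\ge\mathcal F(0)-o(1)$ for each fixed $\beta$, and then to let $\beta\to\infty$ and $\delta\to0$.

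Put $R=x'^\dagger x/N$, $u=w/\sqrt{1+\|w\|^2}$ and $Q=u(x)^\dagger u(x')$. The covariance of $\partial_tw(x)$ with $w(x')$ is $\frac12(R-1)$ times the identity, which vanishes for $x=x'$. Gaussian integration by parts therefore gives

$$
\mathcal F'(t)=\frac\beta4\,\mathbb E\big\langle\mathrm{Re}[(1-R)(1-Q)]\big\rangle\ge-\frac\beta4\,\mathbb E\langle|A|\rangle,
$$

where $A(x,x')=\mathrm{Im}(x^\dagger x')/N$. By bounded convergence, it remains to show that $\mathbb E\langle A^2\rangle\to0$ for each $t<1$. A related symmetry of overlaps is known for vector spin glasses [19]. We give a direct argument.

Let $p=\beta\sqrt{1-t}$ and $Y=\mathrm{Im}(h^\dagger x)/N$. Let $\Phi(s)$ be $N^{-1}\ln\int e^{-\beta H_t}dx$ with $h$ replaced by $(1-is)h$. Then

$$
\Phi(s)-\Phi(0)=N^{-1}\ln\langle e^{psNY}\rangle .
$$

The vector $(1-is)h$ has the law of $\sqrt{1+s^2}\,h$, so $\mathbb E\Phi(s)-\mathbb E\Phi(0)\le ps^2/2$. The Poincaré inequality gives $\mathrm{Var}\,\Phi(s)=O(1/N)$. By Jensen's inequality, for $s>0$,

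$$
ps\,\mathbb E\langle|Y|\rangle\le\mathbb E\max_\pm[\Phi(\pm s)-\Phi(0)]+\frac{\ln2}N\le\frac{ps^2}2+o(1).
$$

Since $s$ is arbitrary, $\mathbb E\langle|Y|\rangle\to0$.

Let $\bar A(x)$ and $\mathcal V(x)$ be the mean and variance of $A(x,x')$ over $x'$. Consider a bounded smooth function $\Psi(x)$ of averages over $x'$. Let $\dot\Psi$ be its derivative at $s=0$ when those averages are reweighted by $e^{sA(x,x')}$. Moving $h$ in the direction $-ix$ produces exactly this reweighting, at rate $pN$. Integration by parts in $h$ gives

$$
\frac p2\,\mathbb E\langle\dot\Psi-\bar A\Psi\rangle=\mathbb E\langle Y\Psi\rangle\to0. \tag{S4}
$$

First choose $\Psi=\bar A$, for which $\dot\Psi=\mathcal V$. Put $A_0=A(x,x')-\bar A(x)+\bar A(x')$. Antisymmetry of $A$ gives $\langle\bar A\rangle=0$ and $\langle A_0^2\rangle=\langle\mathcal V-\bar A^2\rangle$. By (S4),

$$
\mathbb E\langle A_0^2\rangle\to0,\qquad \mathbb E\langle A^2\rangle=2\,\mathbb E\langle\mathcal V\rangle+o(1).
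$$

Next fix $\omega>0$ and choose $\Psi(x)=\ln\langle e^{\omega[A(x,x')-\bar A(x)]}\rangle_{x'}$. Because $|A|\le1$, we have $\dot\Psi\le2-\omega\mathcal V$. This $\Psi$ differs from $\ln\langle e^{-\omega\bar A}\rangle$, which does not depend on $x$, by at most $C_\omega\langle|A_0|\rangle_{x'}$. Hence $\mathbb E\langle\bar A\Psi\rangle\to0$, and (S4) gives $\limsup\mathbb E\langle\mathcal V\rangle\le2/\omega$. Since $\omega$ is arbitrary, $\mathbb E\langle A^2\rangle\to0$. This proves (S3).

## References

[1] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[2] I. M. Vellekoop and A. P. Mosk, Opt. Lett. **32**, 2309 (2007).

[3] S. Aaronson and A. Arkhipov, Theory Comput. **9**, 143 (2013).

[4] T. A. W. Wolterink *et al.*, Phys. Rev. A **93**, 053817 (2016).

[5] S. Leedumrongwatthanakun *et al.*, Nat. Photonics **14**, 139 (2020).

[6] A. Makowski *et al.*, Optica **11**, 340 (2024).

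[7] S. Goel *et al.*, Nat. Phys. **20**, 232 (2024).

[8] S. K. Mohammed and E. G. Larsson, IEEE Trans. Commun. **61**, 1059 (2013).

[9] T. Jiang and W. Yu, IEEE J. Sel. Areas Commun. **40**, 1392 (2022); H. V. Cheng and W. Yu, arXiv:2112.13787.

[10] J. Wang *et al.*, arXiv:2410.06647 and arXiv:2607.22259.

[11] M. A. Sedaghat, A. Bereyhi, and R. R. Müller, arXiv:1612.07902.

[12] Y. Gordon, Israel J. Math. **50**, 265 (1985).

[13] E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021); A. Montanari, Proc. IEEE FOCS (2019); A. El Alaoui, A. Montanari, and M. Sellke, Ann. Probab. **49**, 2922 (2021).

[14] B. Huang, M. Sellke, and N. Sun, arXiv:2608.29416.

[15] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014); M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011).

[16] U. Haagerup, Israel J. Math. **60**, 199 (1987).

[17] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

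[18] B. S. Kashin, Izv. Akad. Nauk SSSR Ser. Mat. **41**, 334 (1977).

[19] D. Panchenko, Ann. Probab. **46**, 865 (2018).
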